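\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The $t^{11/8}$ acceleration of cane toads fronts in finite populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to the cane toads equation, an invasion with a heritable and unbounded motility advances as $t^{3/2}$. We show that a finite population size changes this exponent. In a front of about $N$ individuals with small mutations, the motility follows the equation $\dot\theta=(24\log N/\theta)^{1/3}$ for all times $t\ll(\log N)^5$. Once the initial motility is forgotten, the front is located at $\frac{16}{11}(\frac{512}{9}\log N)^{1/8}t^{11/8}$, to leading order. We also show that, in dimensions at most three, no competition rule that ignores the trait and keeps the density bounded can sustain the rate $t^{3/2}$.
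\end{abstract}

\section{Introduction}

\subsection*{Spatial sorting}

The cane toads invasion of Australia is now several times faster than it was in its first decades, and the toads at the front are better dispersers than those behind it~\cite{Phillips}. This is attributed to spatial sorting~\cite{Shine}. The most mobile individuals reach the empty territory first and breed there, so the motility at the front increases even if it gives no advantage in survival or fertility. A basic quantitative question is how much acceleration this mechanism can produce.

\subsection*{The cane toads equation and a particle model}

The standard model, proposed in~\cite{BCMV}, is
\begin{equation}\label{toads}
n_t=\theta n_{xx}+n_{\theta\theta}+n(1-\rho),\qquad \rho(t,x)=\int n(t,x,\theta)\,d\theta .
\end{equation}
If the motility $\theta$ is confined to a bounded interval, there are travelling waves~\cite{BC} and the spreading is linear in time~\cite{Turanova}. Bouin, Henderson and Ryzhik~\cite{BHR1} located the front in that case up to $O(1)$, by proving a Bramson delay. If $\theta\in[1,\infty)$, the front moves as $t^{3/2}$. This was predicted in~\cite{BCM}, and established in various forms in~\cite{BMR,BHR2,CHMT}.

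The rate $t^{3/2}$ is produced by lineages that travel far ahead of the front, at exponentially small densities. A finite population contains no such lineages. For the Fisher-KPP equation this matters little: Brunet and Derrida~\cite{BD} found that a population size $N$ lowers the speed by $O((\log N)^{-2})$, and this was proved in~\cite{BG,MMQ}. Individual-based versions of \eqref{toads} have been simulated, for instance in~\cite{CM}, but we know of no published result on their rate of acceleration.

We add a heritable motility to the branching random walk with selection of Brunet and Derrida. A generation lasts $r=\log 2$ units of time. An individual with position $x\in\R$ and trait $\theta\ge1$ is replaced by two children, each with position and trait
\begin{equation}\label{birth}
x+\sqrt{2r\theta}\,\zeta,\qquad 1+|\theta-1+\sqrt{2r}\,\xi| .
\end{equation}
Here, all the $\zeta$ and $\xi$ are independent standard Gaussians. The growth rate and the two diffusivities are thus those of \eqref{toads}. At time $t\in r\mathbb N$, only the $N_t$ rightmost children survive. The capacities $N_t$ are independent and uniform on the integers of $[N,N+\sqrt N]$. Their small fluctuation is used only in Lemma~\ref{l:family}. We write $L=\log N$, and $a\ll b$ means that $a/b\to0$ as $N\to\infty$.

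\subsection*{The main results}

Given an initial motility $\theta_0$, set
\begin{equation}\label{law}
\bar\theta(t)=\Big(\theta_0^{4/3}+\frac43(24L)^{1/3}\,t\Big)^{3/4},\qquad X(t)=2\int_0^t\sqrt{\bar\theta(t')}\,dt' .
\end{equation}

\begin{theorem}\label{t:main}
Start with $N$ individuals at $x=0$, all with trait $\theta_0=\theta_0(N)$. Assume that $L\ll\theta_0\ll L^4$, and let $t_N\ll L^5$. For every $\eps>0$, with probability tending to one as $N\to\infty$, every individual $(x,\theta)$ alive at any time $t\le t_N$ satisfies
\[
|\theta-\bar\theta(t)|\le\eps\,\bar\theta(t),\qquad\text{and, if } t\ge\theta_0,\qquad |x-X(t)|\le \eps X(t).
\]
In particular, for $\theta_0^{4/3}L^{-1/3}\ll t\ll L^5$,
\[
\theta\sim\Big(\frac{512}{9}\log N\Big)^{1/4}t^{3/4},\qquad x\sim\frac{16}{11}\Big(\frac{512}{9}\log N\Big)^{1/8}t^{11/8}.
\]
\end{theorem}

The trait is measured in units of one mutation, so the assumption $\theta_0\gg L$ says that mutations are small relative to the initial motility. As $\theta_0/L$ may diverge arbitrarily slowly, the exponent $11/8$ can set in as soon as $t\gg\log N$. Unlike in the Fisher-KPP case, the population size affects the leading order.

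Here is a heuristic explanation of \eqref{law}. If the traits are close to $\bar\theta$, an individual at $x$ contributes to the future of the front in proportion to $e^{x/\sqrt{\bar\theta}}$. This weight grows at the rate $1+\theta/\bar\theta$, so spatial sorting acts like a fitness gradient $1/\bar\theta$. For a well-mixed population in a fitness gradient $g$, cut-off arguments going back to~\cite{TLK} predict the rate of adaptation $(24g\log N)^{1/3}$; see~\cite{CKL,Hallatschek}, and~\cite{RS} for rigorous results on a related branching process. This suggests $d\bar\theta/dt=(24L/\bar\theta)^{1/3}$, which is \eqref{law}.

The proof counts individuals on the logarithmic scale, along paths on which their number stays above one. This point of view is well known, see~\cite{BBHHR,CMMT}, and~\cite{MBPS} for a PDE counterpart. Three difficulties are specific to our setting. First, the traits destroy the monotone couplings used in~\cite{BG}. We replace them by two maximum principles in time for a limit problem. Second, the selection boundary is produced by the population, and its regularity has to be proved. Third, a very small family might live next to this boundary and evolve faster than all the large ones. A first moment bound does not exclude this, and a separate argument is needed.

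Theorem~\ref{t:main} does not cover motilities of order $L$ or less, nor times of order $L^5$ or more. When $t\approx L^5$, the time a favorable lineage needs to take over reaches $L^3$, the time scale of the genealogy of the front~\cite{BDMM}. We expect the law to change there.

\subsubsection*{A speed limit for general competition}

Our second result shows that the loss of the exponent $3/2$ is permanent. It is also not an artifact of the selection rule or of dimension one. Let the individuals live in $\R^d$ and reproduce by \eqref{birth}, with $\zeta$ a standard Gaussian vector. We call a competition rule \emph{trait-blind} if it chooses the surviving children using only the positions and the genealogy of the individuals born so far, and independent randomness. An example is to keep $K$ children at random in every unit cell that received more than $K$.

\begin{theorem}\label{t:limit}
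Let $d\le3$ and $\alpha=\frac{4(d+2)}{3(d+4)}<1$. Consider a finite initial population and a trait-blind rule that leaves at most $K$ survivors in each cell of the unit grid. Almost surely, as $t\to\infty$, all individuals alive at time $t$ satisfy
\[
\theta\le t^{\alpha+o(1)},\qquad |x|\le t^{1+\alpha/2+o(1)} .
\]
\end{theorem}

In the plane, the bound is $t^{13/9+o(1)}$. We do not claim that this exponent is sharp for natural rules.

Section~\ref{s:limit} contains the proof of Theorem~\ref{t:limit}. In Section~\ref{s:reduction} we reduce Theorem~\ref{t:main} to an estimate on one time window. That estimate is deduced in Section~\ref{s:speed} from a description of the limit $N\to\infty$, whose proof occupies Section~\ref{s:proof}.

\section{A speed limit for trait-blind competition}\label{s:limit}

The idea is that, for a long time, a family makes too few jumps to reveal its mutations.

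\begin{proof}[{\bf Proof of Theorem~\ref{t:limit}}]
Fix a small $\eps>0$ and a large $t$. Call an event likely if it fails with probability at most $\exp(-t^c)$ for some $c>0$. By a union bound, it is likely that, along every possible line of descent up to time $t$, the sum of the $|\xi|$ and the $|\zeta|$ is at most $Ct$. Then the traits are at most $Ct$, the positions are $O(t^{3/2})$, and at most $t^C$ individuals are born before time $t$. Set
\[
W=t^{1-\alpha},\qquad n=\lfloor t^{2(1-\alpha)-\eps}\rfloor .
\]

Condition on the history up to some generation, and take a living individual with trait $\theta\in[t^\alpha,Ct]$. Follow the process for $n$ more generations. Interrupt it if a living descendant has a trait outside $[\theta-W,\theta+W]$, or is farther than $C_1n\sqrt\theta$ from this ancestor. Up to the interruption, at most $Cn(n\sqrt\theta)^d$ children are born in the family.

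Let $\mathbb Q$ be the law under which these children jump with the motility $\theta$, whatever the traits of their parents. Since the rule is trait-blind, under $\mathbb Q$ the mutations in the family are independent of all positions and survival decisions. A union bound over the children born shows that an interruption due to a trait has $\mathbb Q$-probability at most $t^Ce^{-W^2/(4rn)}$. If $C_1$ is large, a union bound over the $2^n$ possible lines shows that an interruption due to a position has $\mathbb Q$-probability at most $e^{-n}$.

Let $J_\theta$ be the density of the jump in \eqref{birth}. Up to the interruption, the density $\Lambda$ of the true law with respect to $\mathbb Q$ is a product of factors $J_{\theta'}/J_\theta$, one per child, with $|\theta'-\theta|\le W$. We have
\[
\int \frac{J_{\theta'}^2}{J_\theta}=\big(1-(\theta'/\theta-1)^2\big)^{-d/2}\le1+\frac{CW^2}{\theta^2}.
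\]
Conditioning on one generation at a time, we obtain
\[
\log\mathbb E_{\mathbb Q}\Lambda^2\le Cn^{d+1}W^2\theta^{d/2-2}\le Ct^{2(1-\alpha)(d+2)-\alpha(4-d)/2-\eps}=Ct^{-\eps},
\]
by the choice of $\alpha$. By the Cauchy-Schwarz inequality, the true probability of an interruption is at most $\exp(-ct^\eps)$.

It is therefore likely that no living line with a trait above $t^\alpha$ gains more than $W$ within $n$ generations. It is also likely that no single mutation exceeds $W$. Hence, up to time $t$, all traits are at most $t^\alpha+CWt/n\le Ct^{\alpha+\eps}$. The bound on the sums of the $|\zeta|$ gives $|x|\le Ct^{1+(\alpha+\eps)/2}$, and the Borel-Cantelli lemma ends the proof.
\end{proof}

\section{A reduction to one time window}\label{s:reduction}

We return to the setting of Theorem~\ref{t:main}, and put $\kappa=24^{1/3}$. To a reference trait $\Theta$ we associate a speed of evolution, a time scale and a trait scale:
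\begin{equation}\label{scales}
v=(L/\Theta)^{1/3},\qquad \tau=L/v^2=v\Theta,\qquad \sigma=L/v=v\tau .
\end{equation}
The condition $L\ll\Theta\ll L^4$ is the same as $1/L\ll v\ll1$.

\begin{prop}\label{p:window}
There are absolute constants $C_*$ and $S_*$ with the following property. Fix $S\ge S_*$, and let $L\ll\Theta\ll L^4$. Start from any population of size in $[N,N+\sqrt N]$, with all traits within $10\sigma$ of $\Theta$ and with rightmost position $x^*$. For large $N$, with probability at least $1-L^{-5}$:
\begin{itemize}
\item[(a)] At some time $t\in[S\tau,2S\tau]$, the traits lie in an interval of length $10\sigma$, and are within $C_*\sigma$ of $\Theta+\kappa vt$.
\item[(b)] All living individuals satisfy $|\theta-\Theta|\le\Theta/S$ for $t\le3S\tau$, and $|x-x^*-2\sqrt\Theta\,t|\le\tau\sqrt\Theta$ for $\tau\le t\le3S\tau$.
\end{itemize}
\end{prop}

\begin{proof}[{\bf Proof of Theorem~\ref{t:main}}]
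Fix a large $S$. The sequences in Proposition~\ref{p:window} are arbitrary, so it holds uniformly over $\Theta\in[\theta_0,2\bar\theta(t_N)]$ and over the initial populations. Let $T_0=0$ and $\Theta_0=\theta_0$. Apply the proposition from time $T_j$ with $\Theta=\Theta_j$. Let $T_{j+1}$ be the first time at which (a) holds, and let $\Theta_{j+1}$ be the largest trait at that time. This is a stopping time, and $\Theta_{j+1}\ge\Theta_j$, so the proposition applies again. Each window is longer than $L$. Thus at most $L^4$ windows are needed to reach $t_N$, and the total probability of a failure is at most $1/L$.

Since $\sigma=v\tau$, part (a) gives
\[
\Theta_{j+1}-\Theta_j=\big(\kappa+O(1/S)\big)(L/\Theta_j)^{1/3}(T_{j+1}-T_j)=o(\Theta_j).
\]
It follows that $\Theta_{j+1}^{4/3}-\Theta_j^{4/3}=\frac43(\kappa+O(1/S))L^{1/3}(T_{j+1}-T_j)$. Summing, we get $\Theta_j=(1+O(1/S))\bar\theta(T_j)$. In particular, $\Theta_j$ stays in the range above while $T_j\le t_N$. The claim about the traits now follows from (b).

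Summing the displacements in (b), we see that the rightmost position at time $T_j$ is $(1+O(1/S))X(T_j)$. By (b) again, all positions are $(1+O(1/S))X(t)$ for $t\in[T_j+\tau_j,T_j+3S\tau_j]$ and $j\ge1$, where $\tau_j$ is the time scale of $\Theta_j$. These intervals cover $[\theta_0,t_N]$ because $\tau_0\ll\theta_0$. As $S$ is arbitrary, the theorem follows.
\end{proof}

\section{The speed of evolution in one window}\label{s:speed}

\subsection{The limit problem}

In the setting of Proposition~\ref{p:window}, we use the variables
\[
s=\frac t\tau,\qquad y=\frac{\theta-\Theta}{\sigma},\qquad z=\frac1L\Big(\frac{x}{\sqrt\Theta}-2t\Big).
\]
The \emph{weight} of an individual is $N^z$. We translate in $x$ so that the total initial weight is $1$. The \emph{history} of an individual is the function that gives the value of $y$ of its ancestor at each earlier time. The action of a path is
\[
A_\phi(s,s')=\int_s^{s'}\Big(\phi-\frac{\dot\phi^2}4\Big)du .
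\]
In the next statement, $N^{M(s)}$ is approximately the total weight, and $N^{w(s,y)}$ is the weight of the individuals with traits near $y$. The leftmost individual has weight about $N^{M(s)-1}$, so $M-1$ is the threshold of extinction.

\begin{prop}\label{p:limit}
Let $\mathcal E_N$ be events with $\mathbb P(\mathcal E_N)\ge L^{-5}$ for infinitely many $N$. There are a subsequence and outcomes $\omega_N\in\mathcal E_N$ for which the following holds. The living individuals have $\theta=(1+o(1))\Theta$ for $s\le3S$, and $z=O(1)$ for $1\le s\le3S$. There exist $R\ge1$, an $R$-Lipschitz function $M$ with $M(0)=0$, and an upper semicontinuous function $w:[0,3S)\times\R\to[-\infty,\infty)$ with $\max_yw(s,y)=M(s)$, such that:
\begin{itemize}
\item[(P1)] Any sequence of histories of individuals alive at times tending to $T<3S$ has a uniformly convergent subsequence. Its limit $\phi$, called a \emph{lineage}, is in $H^1(0,T)$, with $|\phi(0)|\le10$ and $|\phi|\le R$.
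\item[(P2)] Every lineage satisfies
\begin{equation}\label{alive}
w(s,\phi(s))+A_\phi(s,s')\ge M(s')-1\qquad\text{for } s\le s'.
\end{equation}
If $w(T,y)=M(T)$, there is a lineage with $\phi(T)=y$ and
\begin{equation}\label{bulk}
w(s,\phi(s))+A_\phi(s,T)\ge M(T)\qquad\text{for } s\le T.
\end{equation}
\item[(P3)] If $\psi\in C^1$ and $w(s,\psi(s))+A_\psi(s,u)>M(u)-1$ for all $u\in[s,s']$, then
\[
w(s,\psi(s))+A_\psi(s,s')\le M(s').
\]
\item[(P4)] For each $c>0$ there is $h_c>0$ with this property. Suppose that $0<h\le h_c$, and a lineage has $w(s,\phi(s))=M(s)-1$ and $\phi(s+h)-\phi(s)\ge ch$. Then $w(s+h,y)>M(s+h)-1$ for some $y$ with $|y-\phi(s)|\le R\sqrt h$.
\end{itemize}
\end{prop}

We prove this in Section~\ref{s:proof}. We do not claim that (P1)--(P4) determine $w$, but we now show that they determine its speed.

Given a final time $T$, a \emph{parabola} is a path $\pi(u)=\pi(T)-(T-u)^2$. It has
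\begin{equation}\label{parab}
A_\pi(T-h,T)=h\pi(T)-\tfrac23h^3 .
\end{equation}
If $e=\phi-\pi$ vanishes at $s$, an integration by parts gives
\begin{equation}\label{ident}
A_\pi(s,u)-A_\phi(s,u)=(T-u)e(u)+\frac14\int_s^u\dot e^2 .
\end{equation}

\begin{lemma}\label{l:convex}
The function $M$ is convex, and its right derivative $m$ satisfies $m(0)\ge-10$. If $M$ is differentiable at $T>0$, then $w(T,m(T))=M(T)$.
\end{lemma}

\begin{proof}
Let $w(T,y)=M(T)$. Then $|y|\le R$, and $|y|\le 10$ if $T=0$. For $h\le1/(4R)$ we may apply (P3) to the constant path, and get $M(T+h)\ge M(T)+hy$. In particular, $m(0)\ge-10$ once convexity is known. From \eqref{bulk} we have $M(T)\le M(T-h)+hy+o(h)$. Hence $y=M'(T)$ if the derivative exists. Thus $M(T+h)-M(T)-hM'(T)\ge0$ for almost every $T$. Dividing by $h^2$ and letting $h\to0$ gives $M''\ge0$ in the sense of distributions.
\end{proof}

\subsection{The upper bound}

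A lineage that evolves too fast has a side branch that stops evolving and outnumbers the whole population.

\begin{lemma}\label{l:upper}
Every lineage satisfies $\phi(s)\le\kappa s+C$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
For $s\le2$, \eqref{alive} and Lemma~\ref{l:convex} give $A_\phi(0,s)\ge-21$. As $|\phi(0)|\le10$, this bounds $\int_0^s\dot\phi^2$, and hence $\phi(s)$, by an absolute constant. Let $\kappa'\in(\kappa,4)$ and $H=\kappa'/2$. It suffices to show that $\phi(s)-\kappa's$ cannot attain its maximum at a time $T\ge H$. If it does, then
\begin{equation}\label{record}
\phi(T)-\phi(T-h)\ge2Hh\qquad\text{for }0\le h\le H.
\end{equation}

We first choose the side branch. Since $H^3/3=\kappa'^3/24>1$, there is $\eps>0$ with $H^3/3-\eps H^2>1$. Set $q(u)=\phi(u)+(T-u)^2$, and let $s_0=T-h_0$ minimize $q(u)-\eps u$ over $[T-H,T]$. Let $\pi$ be the parabola through $(s_0,\phi(s_0))$. Then
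\begin{equation}\label{above}
e(u):=\phi(u)-\pi(u)=q(u)-q(s_0)\ge\eps(u-s_0)\qquad\text{on }[s_0,T].
\end{equation}
Put $D(h)=q(T)-q(T-\min(h,h_0))$. By \eqref{record} and the choice of $s_0$, we have $D(h)\ge2Hh-h^2-\eps H$ on $[0,H]$. Therefore
\begin{equation}\label{energy}
\frac14\int_{s_0}^T\dot e^2=\frac14\int_0^H\dot D^2\ge\int_0^H\big[(H-h)\dot D-(H-h)^2\big]dh=\int_0^HD\,dh-\frac{H^3}3\ge\frac{H^3}3-\eps H^2>1 .
\end{equation}
In particular, $h_0>0$. The margin of the side branch over extinction is
\[
a(u)=w(s_0,\phi(s_0))+A_\pi(s_0,u)-M(u)+1 .
\]
By \eqref{alive}, \eqref{ident}, \eqref{above} and \eqref{energy},
\begin{equation}\label{margin}
a(u)\ge\frac14\int_{s_0}^u\dot e^2\ge\frac{\eps^2}4(u-s_0),\qquad a(T)>1 .
\end{equation}
If $a(s_0)>0$, this contradicts (P3).

Suppose that $a(s_0)=0$, and let $c_1=\eps^2/8$. For small $\beta>0$, let $s_1$ minimize $a(u)-c_1(u-s_0)$ over $[s_0+\beta,T]$. Then $a(u)-a(s_1)\ge c_1(u-s_1)$ for $u\ge s_1$. Also, \eqref{margin} gives $c_1(s_1-s_0)\le a(s_0+\beta)$, so $s_1\to s_0$ and $a(s_1)\to0$ as $\beta\to0$. Next,
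\[
\phi(s_1)-\phi(s_0)\ge\pi(s_1)-\pi(s_0)\ge h_0(s_1-s_0).
\]
By (P4), for small $\beta$ there is $y_1$ with $w(s_1,y_1)>M(s_1)-1$, and $b:=y_1-\pi(s_1)\to0$. For the path $\psi=\pi+b$ and $u\in[s_1,T]$,
\[
w(s_1,y_1)+A_\psi(s_1,u)-M(u)+1>a(u)-a(s_1)+b(u-s_1).
\]
For small $\beta$, the right side is non-negative, and it exceeds $1$ at $u=T$. This again contradicts (P3).
\end{proof}

\subsection{The lower bound}

Here we trace the bulk of the weight backward in time, and obtain a minimum principle for $m(s)-\kappa s$.

\begin{lemma}\label{l:lower}
We have $m(s)\ge\kappa s-17$.
\end{lemma}

\begin{proof}
Let $H=3\kappa/4$, let $T>H$ be a point of differentiability of $M$, and put $y=m(T)$. We claim that
\begin{equation}\label{claim}
M(T-h)\ge M(T)-hy+\frac\kappa2h^2\qquad\text{for some } h\in[1/(2R),H].
\end{equation}
Let $\pi$ be the parabola with $\pi(T)=y$, and set
\[
\Gamma(h)=M(T)-A_\pi(T-h,T)=M(T)-hy+\tfrac23h^3 .
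\]
Suppose first that $\Gamma(h)\le M(T-h)-1$ for some $h\le H$. Then $2Rh\ge1$. Moreover, $1+\frac23h^3\ge\frac\kappa2h^2$ for all $h\ge0$, because $\kappa^3=24$. This gives \eqref{claim}.

Otherwise, $\Gamma(h)\ge M(T-h)-1+\eta$ on $[0,H]$ for some $\eta>0$. Take $\phi$ as in \eqref{bulk}, and let $e=\phi-\pi$, so that $e(T)=0$. For $s\in[T-H,T]$, let $\psi=\pi+e(s)$ be the parabola through $(s,\phi(s))$. By \eqref{bulk} and \eqref{ident},
\begin{equation}\label{optimal}
w(s,\phi(s))+A_\psi(s,T)\ge M(T)+\frac14\int_s^T\dot e^2 .
\end{equation}
Subtracting $A_\psi(u,T)$, we get $w(s,\phi(s))+A_\psi(s,u)\ge\Gamma(T-u)-H|e(s)|$ on $[s,T]$. Thus (P3) applies if $|e(s)|<\eta/H$, and then \eqref{optimal} forces $e(s)=0$. By continuity, $e=0$ on $[T-H,T]$. Now \eqref{bulk} gives $M(T-H)\ge\Gamma(H)$, which is \eqref{claim} with $h=H$.

Let $\kappa'\in(0,\kappa)$ and $f(s)=m(s)-\kappa's$. Then \eqref{claim} implies that, for almost every $T>H$ and some $h\le H$,
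\[
f(T)\ge\frac1h\int_{T-h}^Tf+\frac{\kappa-\kappa'}{4R}.
\]
The infimum of the bounded, right continuous function $f$ is therefore its infimum over $[0,H]$. This is at least $-10-\kappa H>-17$. It remains to let $\kappa'\to\kappa$.
\end{proof}

\subsection{The width of the trait distribution}

\begin{lemma}\label{l:width}
For $1\le T<3S-1$, every lineage satisfies
\[
m(T-1)-\tfrac43\le\phi(T)\le Y:=\max\big(10,\,m(T+1)+1\big).
\]
\end{lemma}

\begin{proof}
An integration by parts gives
\[
A_\phi(T-1,T)=\phi(T)-\int_{T-1}^T\Big[(u-T+1)\dot\phi+\frac{\dot\phi^2}{4}\Big]du\le\phi(T)+\frac13 .
\]
The lower bound follows from \eqref{alive} and the convexity of $M$.

Next, if $s\le T$ and $y>Y$, then $w(s,y)\le M(s)-1$. Otherwise, the constant path on $[s,s+1]$ would contradict (P3). If $\phi(T)>Y$, then, as $\phi(0)\le Y$, there is $s<T$ with $\phi(s)>Y$ and $\dot\phi(s)>0$. At this point $w(s,\phi(s))=M(s)-1$. For small $h$, (P4) gives $y>Y$ with $w(s+h,y)>M(s+h)-1$, a contradiction.
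\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{p:window}}]
If the proposition is false, we may apply Proposition~\ref{p:limit} to the events on which (a) or (b) fails. For the outcomes $\omega_N$ and large $N$, (b) holds because $L\ll\tau$. Lemmas~\ref{l:upper}, \ref{l:lower} and~\ref{l:width} give $|m(s)-\kappa s|\le C$ for $s<3S-2$, with $C$ absolute. Hence
\[
\int_S^{2S}\big[m(T+1)-m(T-1)\big]dT\le2\kappa S+4C .
\]
As $2\kappa<6$, for $S$ large there is $T\in(S,2S)$ with $m(T+1)-m(T-1)\le7$. By Lemma~\ref{l:width}, the values $\phi(T)$ of all lineages lie in an interval of length $7+7/3<10$, at a bounded distance from $\kappa T$. By (P1), (a) holds for large $N$, which is a contradiction.
\end{proof}

\section{The proof of Proposition~\ref{p:limit}}\label{s:proof}

\subsection{Conventions and the first moment bound}

We work on $0\le s\le4S$, and round all durations to whole generations. The \emph{free process} is \eqref{birth} without selection. The position $\gamma(t)$ of the leftmost living individual is the \emph{edge}, and $g_N(s)$ is its $z$-coordinate. A free descendant of a living individual is alive exactly when its line has not been to the left of the edge. Let $N^{M_N(s)}$ be the total weight of the living individuals, and $N^{M_N(s,I)}$ the weight of those with $y\in I$. There are at least $N$ of them, so
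\begin{equation}\label{trivial}
g_N\le M_N-1 .
\end{equation}

We will prove a countable list of estimates, indexed by rational parameters independent of $N$. Each of them fails with probability at most $N^{-c}$ for large $N$, where $c>0$ depends on the estimate. Union bounds over $L^{O(1)}$ cases are therefore harmless. In particular, this applies to the choice of generations, since $\tau\le L^3$. Along a subsequence, we may choose $\omega_N\in\mathcal E_N$ so that each estimate in the list holds for all large $N$. \emph{The lemmas below are statements about these outcomes.} An error $o(1)$ in an exponent may be read as an error at most $\delta$, for every rational $\delta>0$.

By a union bound over the lines, every line of the free process satisfies
\begin{equation}\label{crude}
|\theta(t)-\theta(0)|\le4(t+L).
\end{equation}
Thus $|y|\le C_S/v$ and $\theta=(1+O(v))\Theta$. When we compute probabilities, we may therefore drop the reflection in \eqref{birth}, and truncate the trait to $[(1-\sqrt v)\Theta,(1+\sqrt v)\Theta]$ in the variance of the jumps. This changes nothing when \eqref{crude} holds.

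\begin{lemma}\label{l:first}
Fix an interval $I$ with rational or infinite endpoints, and a polynomial $P$ with rational coefficients. For $s\le s'$, put $p(u)=P(s'-u)$, and
\[
\mathcal A_p(y)=\int_s^{s'}(y+p^2+\dot py)\,du-[py]_s^{s'} .
\]
Then, uniformly in $s$ and $s'$,
\[
\sum N^{z(s')-\mathcal A_p(y)}\le N^{M_N(s,I)+o(1)} .
\]
The sum is over the individuals alive at time $s'$ whose history $y(\cdot)$ has $y(s)\in I$.
\end{lemma}

\begin{proof}
A generation lasts $\Delta s=r/\tau$. By \eqref{scales}, the increments from a parent to a child satisfy
\begin{equation}\label{moments}
2\,\mathbb EN^{\Delta z}=N^{y\Delta s},\qquad \mathbb EN^{p\Delta y}=N^{p^2\Delta s},
\end{equation}
with $y$ truncated as above. Hence the sum of $N^{z+\int p\,dy-\sum(y+p^2)\Delta s}$ over the free descendants is a martingale. Use Markov's inequality and integrate by parts.
\end{proof}

Two cases will be used often. With $h=s'-s$, the choice $p=0$ gives
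\begin{equation}\label{up}
M_N(s')\le M_N(s)+h\max|y|+o(1),
\end{equation}
the maximum being over the individuals alive in $[s,s']$. The choice $p(u)=k+s'-u$, for a fixed integer $k$, shows that every living line satisfies
\begin{equation}\label{line}
z(s')+ky(s')\le M_N(s)+(k+h)y(s)+h(|k|+h)^2+o(1).
\end{equation}

\subsection{The motion of clusters}

Let $s,z,y$ and $a\ge0$ be sequences indexed by $N$. We call $(s,z,y,a)$ a \emph{cluster} if at time $s$ there are at least $\max(1,N^{a-o(1)})$ living individuals within $o(1)$ of $(z,y)$. We only consider clusters with $z\ge M_N(s)-10$, as this holds in all applications below. The relevant part of the $(z,y)$ plane is then covered by $L^{O(1)}$ \emph{boxes} of side $1/L$. By the pigeonhole principle, we may assume that a cluster lies in one box.

\begin{lemma}\label{l:moves}
There is an absolute constant $C_0\ge1$ such that, for every fixed rational $\delta\in(0,1)$, every cluster $(s,z,y,a)$ has the following free descendants.
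\begin{itemize}
\item[(i)] At time $s+\delta v^2$, at least $N^{a+\delta-o(1)}$ whose lines stayed within $C_0\delta+o(1)$ of $z$ and within $o(1)$ of $y$.
\item[(ii)] If $a\ge2C_0\delta$: at time $s+\delta v^2$, at least $N^{a-C_0\delta}$ whose lines stayed within $o(1)$ of $y$ and made only jumps in $[4r\sqrt\Theta,5r\sqrt\Theta]$.
\item[(iii)] If $a\ge\delta$, and the sequences $h>0$, $\Delta z$, $\Delta y$ satisfy
\[
Q:=h(1+|y|)+|\Delta z|+|\Delta y|+\frac{\Delta y^2+v^2\Delta z^2}h\le\frac\delta{20}:
\]
at time $s+h$, at least $N^{a+G-o(1)}$ whose lines stayed within $o(1)$ of the uniform motion from $(z,y)$ to $(z+\Delta z,y+\Delta y)$. Here,
\[
G=h(y-|\Delta y|)-\Delta z-\frac{\Delta y^2+v^2\Delta z^2}{4h}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We condition on the population at time $s$ and fix a box. The free families of its members are independent. The duration $\delta v^2$ corresponds to $t=\delta L$.

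For (i), each member has $N^{\delta-o(1)}$ free descendants. If $C_0$ is large, then with probability at least $1-N^{-\delta}$ all their lines move by at most $C_0\delta$ in $z$ and $C_0\delta v$ in $y$. By Markov's inequality, this is so for at least half of the members, except with probability $2N^{-\delta}$.

For (ii), a given line has the required jumps, and mutations of size at most one, with probability at least $N^{-C_0\delta/2}$. The claim follows from Chebyshev's inequality.

For (iii), round $\Delta z$ and $\Delta y$ towards zero to multiples of $1/L$, so that there are $L^{O(1)}$ cases. Let $\eta=(vL)^{-1/2}=o(1)$. For one member, let $Z$ count the lines that stay within $\eta$, in each coordinate, of the uniform motion started at that member. We use two standard facts. First, a centered Gaussian vector $V$ and a symmetric set $U$ satisfy
\[
\mathbb P(V\in U+f)\ge e^{-\|f\|^2/2}\,\mathbb P(V\in U),
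\]
where $\|f\|$ is the Cameron-Martin norm. Second, a walk with independent centered Gaussian steps and total variance $\Sigma$ stays in $[-\eta,\eta]$ with probability at least $ce^{-C\Sigma/\eta^2}$.

We apply these facts to the trait, and then to the position given the traits. The total variances are $O(1/L)$ for $y$ and $O(1/(v^2L))$ for $z$. Hence the confinement costs at most a factor $e^{C/v}$, which is $N^{o(1)}$ because $\Theta\ll L^4$. The shift of the trait costs $N^{\Delta y^2/(4h)}$. The position has to move at the speed $(2+v^2\Delta z/h)\sqrt\Theta$, with motility at least $(1+v^2y_-)\Theta$, where $y_-=y-|\Delta y|-o(1)$. There are $e^{h\tau}$ lines, and
\[
\frac{h\tau}L\Big(1-\frac{(2+v^2\Delta z/h)^2}{4(1+v^2y_-)}\Big)=\frac{hy_--\Delta z-v^2\Delta z^2/(4h)}{1+v^2y_-}.
\]
The numerator is bounded and $v^2y_-=o(1)$. Therefore $\mathbb EZ\ge N^{G-o(1)}\ge N^{-Q-o(1)}$.

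On the other hand, by \eqref{moments}, an individual in this tube has on average at most $N^{Q+o(1)}$ descendants that stay in the tube until any given later time. Splitting pairs at their last common ancestor gives $\mathbb EZ^2\le N^{3Q+o(1)}$. If the box has at least $N^{\delta/2}$ members, the sum of their $Z$ exceeds half its mean, except with probability $N^{-\delta/2+5Q+o(1)}\le N^{-\delta/5}$.
\end{proof}

As a consequence, a cluster can trade numbers for position in a short time, with almost no loss of weight.

\begin{lemma}\label{l:reloc}
For each $\delta\in(0,1)$ there is $K$ with the following property. Let $(s,z,y,a)$ be a cluster, and let $z-3\le z'\le z+a-2\delta$. If $g_N\le\min(z,z')-\delta$ on $[s,s+Kv^2]$, then $(s',z',y,z+a-z'-\delta)$ is a cluster for some $s'\in[s,s+Kv^2]$.
\end{lemma}

\begin{proof}
Apply (i) with a rational $\delta'\le\delta/(4C_0)$. We obtain a cluster with exponent $a+\delta'$ at a position $z_1$ with $|z_1-z|\le\delta/4$. Then apply (iii) $n$ times, with $h=v^2$, $\Delta y=0$ and $\Delta z=(z'-z_1)/n$. As $a\le1+o(1)$, we have $|\Delta z|\le4/n$. Also $h|y|=O(v)$. Hence $Q=O(1/n)$ and $G=-\Delta z-\Delta z^2/4-o(1)$. Over the $n$ steps, the sum of the position and the exponent decreases by at most $4/n+o(1)$. For large $n$, the exponent stays above $\delta'/2$, so every step is allowed. All these lines stay to the right of the edge, so they are alive.
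\end{proof}

\subsection{The edge follows the total weight}

\begin{lemma}\label{l:edge}
There are times $s_N=o(v)$ such that $M_N(s_N)=o(1)$ and, uniformly on $[s_N,4S-1]$,
\begin{equation}\label{edge}
g_N=M_N-1+o(1).
\end{equation}
In this range, $g_N$ and $M_N$ vary by $o(1)$ over intervals of length $O(v^2)$.
\end{lemma}

\begin{proof}
We first show that the edge does not fall back. For each rational $\eps\in(0,1)$ and all $t\le t'$,
\begin{equation}\label{noback}
\gamma(t')\ge\gamma(t)+\big((2-\eps)(t'-t)-C_\eps\big)\sqrt\Theta .
\end{equation}
The argument is in the spirit of~\cite{BG}. Consider the free descendants of one individual after $j$ generations whose lines stay ahead of the motion at speed $(2-\eps)\sqrt\Theta$ from its position. To bound their mean number from below, require a first jump of at least $(\ell+2)\sqrt\Theta$, followed by a tube of width $\ell\sqrt\Theta$ at that speed. The two Gaussian facts above give the bound
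\[
c_\ell\exp\Big(jr\Big[1-\frac{(2-\eps)^2}4-\frac C{\ell^2}-o(1)\Big]\Big).
\]
This exceeds $3$ if we fix $\ell$, and then $j$, large. By Chebyshev's inequality, the individuals alive at time $t$ have more than $2N$ such descendants, except with probability $O(1/N)$. These cannot all survive. Hence $\gamma(t')\ge\gamma(t)+(2-\eps)(t'-t)\sqrt\Theta$ for some $t'\in(t,t+jr]$. Similarly, at least $3N/2$ children land to the right of $\gamma(t)-C\sqrt\Theta$, so the edge loses at most $C\sqrt\Theta$ in one generation. Iteration gives \eqref{noback}.

Now take any sequence of times $s$, and write $\mu=M_N(s)$. Individuals with $z<\mu-3/2$ carry a negligible part of the weight, so one box has weight $N^{\mu-o(1)}$. This is a cluster with $z+a=\mu$ and $\mu-1-o(1)\le z\le\mu$. Fix a small $\delta$, and take $K$ from Lemma~\ref{l:reloc}. If $g_N\le\mu-1-4\delta$ on $[s,s+Kv^2]$, that lemma with $z'=\mu-1-2\delta$ produces $N^{1+\delta-o(1)}$ living individuals, which is impossible. So, for large $N$, the edge exceeds this level at some time in the interval. Then \eqref{noback}, with $\eps<\delta/K$, gives
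\[
g_N(s+Kv^2)\ge\mu-1-5\delta .
\]
By \eqref{up} and $|y|\le C_S/v$, we also have $M_N(s+Kv^2)\le\mu+o(1)$. We combine these bounds with \eqref{trivial}, let $\delta\to0$ slowly with $N$, and set $s_N=Kv^2$. This gives the first two claims. The last one follows from \eqref{edge}, \eqref{up} and \eqref{noback}.
\end{proof}

From now on, $s\ge s_N$. By \eqref{crude}, the histories change by $o(1)$ before that time.

Lemma~\ref{l:edge} still allows the edge to jump forward by $o(1)$, and such a jump could destroy a large cluster. To avoid this, we call a time $t$ \emph{calm} if
\[
\gamma(t')\le\gamma(t)+3\sqrt\Theta\,(t'-t)\qquad\text{for all } t'\in[t,t+L].
\]
Every time $t$ is followed by a calm time within $o(L)$. Indeed, by Lemma~\ref{l:edge}, the maximum of $\gamma(t')-3\sqrt\Theta\,t'$ over $[t,t+2L]$ is attained within $o(L)$ of $t$.

\begin{lemma}\label{l:growth}
Fix $\eps\in(0,1)$ and $\psi\in C^1$, and let $A(h)=A_\psi(0,h)$. Let $s$ be calm, and let $H\gg v^2$ with $s+H\le3S$. Suppose that, at time $s$, the living individuals with $y=\psi(0)+o(1)$ have weight at least $N^{W-o(1)}$, and that
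\[
g_N(s+h)\le W+A(h)-\eps\qquad\text{for }0\le h\le H.
\]
Then $M_N(s+H)\ge W+A(H)-o(1)$.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. There is a cluster $(s,z,\psi(0),a)$ with $z+a\ge W$. Fix a rational $\delta$ much smaller than $\eps$. If $a<\eps/2$, the cluster is at least $\eps/2$ ahead of the edge. If $a\ge\eps/2$, apply (ii) of Lemma~\ref{l:moves}. Those lines survive because $s$ is calm, and they end at least $2\delta-o(1)$ ahead of the edge.

In both cases, as the edge moves by $o(1)$ in time $O(v^2)$, we may apply Lemma~\ref{l:reloc} with $z'=W-\eps/2$. At a time $s+O(v^2)$ we get a cluster at $(z',\psi(0))$, with exponent at least $\eps/2-(C_0+1)\delta$.

Divide the remaining time into $n$ equal steps. Use (iii) to follow the polygonal approximation of the curve $h\mapsto(W+A(h)-\eps/2,\psi(h))$. For large $n$ it stays to the right of the edge. In each step, $Q=O(1/n)$ and $G\ge-O(1/n^2)-o(1)$, by the definition of $A$. The final weight is thus at least $N^{W+A(H)-C\delta-C/n}$. Let $n\to\infty$ and $\delta\to0$.
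\end{proof}

\subsection{Small families evolve slowly}

The next lemma is the source of (P4). It needs no information on the fine behavior of the edge.

\begin{lemma}\label{l:family}
There is an absolute constant $C_2$ with the following property. Fix positive rationals $c$, $b\le c^2/(8C_2)$ and $\delta<1/10$, and a bounded interval $I$ with rational endpoints. Let $h\ge24\delta/c^2$, and suppose that at time $s$ at most $N^\delta$ living individuals have $y\in I$. Then, for large $N$, none of them has all three of these properties:
\begin{itemize}
\item[(1)] At each time in $[s,s+h]$ it has at most $N^{1/4}$ living descendants, and their values of $y$ are within $b$ of its own.
\item[(2)] At time $s+h$ it has at most $N^\delta$ living descendants.
\item[(3)] For one of the latter, $y$ has increased by at least $ch$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition on the population at time $s$, and fix an individual with $y\in I$. We show that (1)--(3) have probability at most
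\begin{equation}\label{family}
2N^{\delta+C_2bh-c^2h/4}+N^{-1/5}\le3N^{-2\delta}.
\end{equation}
A union bound then proves the lemma. Let $n=h\tau/r$ be the number of generations.

\emph{Step 1: the edge may be taken independent of the family.} Let $F_t$ be the number of living descendants. Call the generation $t$ exceptional if $F_{t-r}\le N^{1/4}$, and either $N_t<N+2N^{1/4}$ or the leftmost survivor belongs to the family. Given the positions of the children, $O(N^{1/4})$ values of $N_t$ are exceptional. So an exceptional generation occurs with probability $O(nN^{-1/4})$.

Suppose that (1) holds and no generation is exceptional. Then $N_t'=N_t-F_t$ is an admissible sequence of capacities. If we delete the family and run the rest of the population with the capacities $N'_t$, we obtain the same edge. Given the free process, the sequence $(N'_t)$ determines this edge, then $(F_t)$, and then $(N_t)$. The map $(N_t)\mapsto(N_t')$ is thus injective, and all sequences of capacities are equally likely. It is therefore enough to bound the probability of (1)--(3) for a family that is killed to the left of an independent edge. We condition on that edge.

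\emph{Step 2: comparison with a family without mutations.} Let $\theta_\pm$ be the trait of the ancestor plus or minus $b\sigma$. In view of (1), we may truncate the traits to $[\theta_-,\theta_+]$ in the variance of the jumps. Let $J_\theta$ be the jump density, and $q=(\theta_-/\theta_+)^{1/2}$. Since $\sigma=v^2\Theta$, for $\theta\in[\theta_-,\theta_+]$ we have
\begin{equation}\label{sandwich}
qJ_{\theta_-}(x)\le J_\theta(x)\le qJ_{\theta_-}(x)\exp\big(Cbv^2(1+x^2/\Theta)\big).
\end{equation}
Except with probability $e^{-n}\le N^{-1}$, the jumps $x_1,\dots,x_n$ along each of the $2^n$ lines satisfy $\sum x_j^2\le Cn\Theta$.

Fix one line. By the left side of \eqref{sandwich}, each jump off this line can be generated as follows. With probability $q$ it is \emph{regular}, and is drawn from $J_{\theta_-}$ independently of everything else. Otherwise it is drawn from the remainder. Let $Z$ count the other lines that make only regular jumps after leaving the fixed line, and are never to the left of the edge. Given the jumps of the fixed line, the law of $Z$ does not depend on the traits. Property (2) implies $Z\le N^\delta$.

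Consider the event that the fixed line survives, has $\sum x_j^2\le Cn\Theta$, gains $ch$ in $y$, and has $Z\le N^\delta$. We condition on its traits, and use the right side of \eqref{sandwich} for its jumps. As $nv^2=hL/r$, this costs a factor $N^{C_2bh}$. The remaining integral over the jumps does not involve the traits, and the gain has probability at most $N^{-c^2h/4}$. Thus the event has probability at most
\[
N^{C_2bh-c^2h/4}\ \mathbb P_-\big(\text{the line survives, and at most $N^\delta$ other lines do}\big).
\]
Here, $\mathbb P_-$ is the law of the process in which each child is kept with probability $q$, jumps according to $J_{\theta_-}$, and is killed to the left of the edge. The sum of these $\mathbb P_-$-probabilities over all lines is the expectation of a variable bounded by $N^\delta+1$. This proves \eqref{family}.
\end{proof}

\subsection{The passage to the limit}

Let $s_N^*$ be the first time after $s_N$ at which $M_N<-30S-1$, or $3S$ if that comes earlier. Along a subsequence, $s_N^*\to s^*$. We construct the limit on $[0,s^*)$, and show at the end that $s^*=3S$.

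\subsubsection*{Compactness}

On $[s_N,s_N^*]$, Lemma~\ref{l:edge} shows that all living individuals have $z\ge-30S-3$. Then \eqref{line}, with $s=s_N$ and $k=\pm1$, gives $|y|\le R$ for some $R=R(S)$. By \eqref{up},
\[
M_N(s+h)\le M_N(s)+Rh+o(1).
\]
We also have $M_N(s+h)\ge M_N(s)-Rh-o(1)$ for $h\le1/(4R)$. It suffices to check this along subsequences. If $h=O(v^2)$, it is part of Lemma~\ref{l:edge}. If $h\gg v^2$, we may assume that $s$ is calm. We then apply Lemma~\ref{l:growth} to the heaviest box, with $W=M_N(s)$ and a constant path. Its hypothesis follows from \eqref{trivial} and the upper bound just proved.

Hence a subsequence of $M_N$ converges uniformly to an $R$-Lipschitz function $M$ with $M(0)=0$. In particular, $s^*>0$. Also, $g_N\to M-1$. Now \eqref{line}, with $|k|$ close to $h^{-1/2}$, or fixed and large if $h$ is very small, shows that every living line satisfies
\begin{equation}\label{holder}
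|y(s+h)-y(s)|\le R\sqrt h+o(1),
\end{equation}
after increasing $R$. This gives (P1), except for the $H^1$ bound.

If $s\le s_N^*$ is calm, set $w_N(s,y)=M_N(s,[y-1/L,y+1/L])$. Otherwise, set $w_N(s,y)=-\infty$. By the compactness theorem for $\Gamma$-convergence~\cite{DalMaso}, there are a subsequence and an upper semicontinuous $w$ with the following property. We have $\limsup w_N\le w(s,y)$ along every sequence of points tending to $(s,y)$, and $w_N\to w(s,y)$ along some such sequence. Calm times become dense, and $O(L)$ intervals of length $2/L$ cover the traits. Therefore $\max_yw(s,y)=M(s)$. For the same reason, along calm times tending to $s$,
\begin{equation}\label{usc}
\limsup M_N(\cdot,I)\le\sup_{y\in\bar I}w(s,y).
\end{equation}

\subsubsection*{The proof of (P2) and (P3)}

Suppose that some individuals, alive at times tending to $s'$, have total weight at least $N^{W-o(1)}$, and that all their histories converge uniformly to $\phi$. Apply Lemma~\ref{l:first} from calm times tending to $s$, with a small open interval $I$ containing $\phi(s)$. Using \eqref{usc} and shrinking $I$, we find
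\[
W\le w(s,\phi(s))+\int_s^{s'}(\phi+p^2+\dot p\phi)\,du-[p\phi]_s^{s'} .
\]
By density, this holds for all $p\in C^1$. It follows that $\dot\phi\in L^2$, and the infimum over $p$ gives $W\le w(s,\phi(s))+A_\phi(s,s')$.

A single individual has $W\ge M(s')-1$. This proves \eqref{alive} and completes (P1). If $w(T,y)=M(T)$, there are individuals with traits tending to $y$, alive at times tending to $T$, with total weight $N^{M(T)-o(1)}$. By \eqref{holder}, for each $\eps>0$ their histories are covered by a bounded number of uniform balls of radius $\eps$. The pigeonhole principle and a diagonal extraction give a subset of weight $N^{M(T)-o(1)}$ whose histories have a common limit. This proves \eqref{bulk}.

Property (P3) is Lemma~\ref{l:growth}, applied along a sequence of points on which $w_N\to w(s,\psi(s))$.

\subsubsection*{The proof of (P4)}

Take rationals $c'\in(0,c)$ and $b\in(0,c'^2/(8C_2)]$. Choose $h_c$ so that $R\sqrt{h_c}<b$ and $2Rh_c<1/8$. Given $h\le h_c$, take a rational $\delta$ with $0<\delta<\min(1/10,c'^2h/24)$. Consider calm times tending to $s$ and to $s+h$.

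Since $w(s,\phi(s))=M(s)-1$, by \eqref{usc} there is an open rational interval $I$ containing $\phi(s)$ whose weight at the first time is at most $N^{M(s)-1+\delta/2}$. Every living individual has weight at least $N^{M-1-o(1)}$. So $I$ contains at most $N^\delta$ individuals. By Lemma~\ref{l:first} with $p=0$, up to the second time they have at most $N^{\delta+2Rh+o(1)}\le N^{1/4}$ living descendants.

Together with \eqref{holder}, this shows that the ancestor on the line converging to $\phi$ has properties (1) and (3) of Lemma~\ref{l:family}, with $c'$ in place of $c$. Hence it has more than $N^\delta$ living descendants at the second time. Their traits are within $R\sqrt h+o(1)$ of $\phi(s)$. By the pigeonhole principle, $w(s+h,y)\ge M(s+h)-1+\delta$ for some $y$ with $|y-\phi(s)|\le R\sqrt h$.

\subsubsection*{The end of the proof}

The proof of Lemma~\ref{l:convex} applies on $[0,s^*)$, and gives $M(s^*)\ge-10s^*\ge-30S$. Thus $s_N^*=3S$ for large $N$. On $[s_N,3S]$, every living individual has $g_N\le z\le M_N$, so $z$ is bounded. Finally, $\theta=(1+o(1))\Theta$ by \eqref{crude}. Proposition~\ref{p:limit} is proved, and with it Theorem~\ref{t:main}.~$\Box$

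\end{document}
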